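\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathsf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\qz}[2]{\langle #1\rangle_{#2}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Bc}{B^{\mathsf c}}

\title{The Information Dimension Rate of\\ Linear Processes with Singular Innovations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geiger and Koch showed that the information dimension rate of a stationary process is at most the Lebesgue measure of its spectral support, and that Gaussian processes attain this bound. This paper evaluates the information dimension rate of non-Gaussian linear processes. If independent and identically distributed innovations of information dimension $d$ are passed through a filter whose frequency response is supported on $A$, then the rate is $\min\{d,|A|\}$. This is proved for every finite-variance innovation law when $A$ is a lowpass or highpass band. It is proved for every measurable $A$ when the entropy of the law is spread evenly over scales, as it is for all self-similar, Ahlfors-regular, and discrete-continuous laws. In both cases the Gaussian bound is attained if, and only if, $d\ge|A|$. No genericity, separation, or Fourier-decay condition is needed.
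\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} information dimension, introduced by R\'enyi \cite{Renyi} in 1959, is the coefficient of $\log m$ in the entropy of a random variable (RV) quantized with step $1/m$. Geiger and Koch \cite{GK} replaced entropy by entropy rate and obtained the \emph{information dimension rate} $d(\{X_t\})$ of a process, which they identified with its rate-distortion dimension \cite[Th.~9]{GK}. For a univariate stationary process with power spectral density $\mathsf S_X$, their main theorem \cite[Th.~10]{GK} states that
\begin{equation}\label{eq:GK}
\overline d(\{X_t\})\le |\{\theta\colon \mathsf S_X(\theta)>0\}|
\end{equation}
with equality for Gaussian processes. Here $|\cdot|$ is Lebesgue measure. The Gaussian processes in question are, up to their mean, the \emph{linear processes}
\begin{equation}\label{eq:linear}
X_t=\sum_{j\in\ZZ}a_j\xi_{t-j},\qquad \sum_j a_j^2<\infty
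\end{equation}
whose independent and identically distributed (i.i.d.) innovations $\xi_t$ are Gaussian. We ask for the value of $d(\{X_t\})$ when the innovations have another law, of information dimension $d$.

Let $A$ be the set on which the frequency response of the filter is nonzero. Charusaie, Amini, and Rini \cite{CAR} studied ARMA processes and showed, under mild conditions, that the rate equals $d$. These processes have $|A|=1$. For $|A|<1$, the decision-feedback argument of Shamai, Ozarow, and Wyner \cite{SOW} leads to the lower bound $d|A|$. For \emph{random} measurement matrices, $d$ measurements per sample are necessary and sufficient for recovery under mild regularity conditions; see \cite{GS} and the references therein. A \emph{fixed} linear map, however, can lose dimension on singular inputs, a fact that underlies interference alignment \cite{WSV}. Hochman and Shmerkin \cite{HS} and Hochman \cite{Hochman} excluded such losses for important classes of measures in finite dimensions, under irrationality or separation hypotheses.

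In this paper, we show that
\begin{equation}\label{eq:main}
d(\{X_t\})=\min\{d,|A|\}
\end{equation}
for arbitrary innovations if $A$ is a single band, and for arbitrary $A$ if the innovations are \emph{scale regular} (Definition~\ref{def:regular}). Thus the filter loses only what its bandwidth forces it to lose, whatever the arithmetic structure of the innovations. We do not settle the case where the law is not scale regular and, at the same time, $A$ is not a single band.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:results} states the results. Section~\ref{sec:arrays} proves a version of \eqref{eq:main} for sources that are stationary in both time and scale. Section~\ref{sec:proof} deduces the main theorem, and Section~\ref{sec:conclusions} concludes. The longer proofs are given in the appendices.

\section{Notation and Preliminaries}\label{sec:notation}
Logarithms are to base $2$, and $\qz{f}{K}\triangleq 2^{-K}\lfloor 2^Kf\rfloor$, applied termwise to sequences. Frequencies lie in $\RR/\ZZ$, and a set $B$ of frequencies is \emph{symmetric} if $B=-B$. A symmetric arc is thus a lowpass or a highpass band. We write $V_B$ for the space of sequences in $\ell^2=\ell^2(\ZZ)$ whose Fourier transform vanishes off $B$. The orthogonal projection onto a subspace $V$ is $P_V$, and $P_B\triangleq P_{V_B}$ is the ideal filter with passband $B$. The dimension of a finite-dimensional space $E$ is $\rk E$.

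Stationary sequences have the form $f_n=f_0\circ T^n$ for an automorphism $T$ of a standard probability space, and $\sigma$-fields are taken modulo null sets. For a discrete stationary sequence $\alpha$ with $H(\alpha_0)<\infty$ and a $T$-invariant $\sigma$-field $\cH$, the conditional entropy rate is
\[
H'(\alpha|\cH)\triangleq\lim_{n\to\infty}\tfrac1nH(\alpha_1^n|\cH)=H(\alpha_0|\alpha_{-\infty}^{-1},\cH).
\]
By martingale convergence, it is continuous along increasing sequences of $\sigma$-fields, and $H'(\alpha|f,\cH)=\lim_n\frac1nH(\alpha_1^n|f_1^n,\cH)$ for every stationary $f$. In particular, it obeys the chain rule. For $f_0\in L^2$ let
\[
R_K(f|\cH)\triangleq H'(\qz fK|\cH).
\]
The lower and upper information dimension rates $\underline d(f)$ and $\overline d(f)$ are the lower and upper limits of $R_K(f)/K$. (Restricting the step size to powers of two changes entropy rates by $O(1)$ only.) An integer-valued RV with bounded second moment has bounded entropy, so
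\begin{equation}\label{eq:close}
R_K(f|\cH)=O(1)\quad\text{if $f_0$ is within $O(2^{-K})$ in $L^2$ of an $\cH$-measurable RV.}
\end{equation}

\begin{lem}\label{lem:usc}
Let $(\alpha^j,Y^j)\to(\alpha,Y)$ in distribution, where the first coordinate lies in a finite set and the second in a Polish space. Then $\varlimsup_jH(\alpha^j|Y^j)\le H(\alpha|Y)$.
\end{lem}
\begin{IEEEproof}
The entropy $H(\alpha|Y)$ is the infimum of $\E[-\log p(\alpha|Y)]$ over conditional probability mass functions $p$ that are continuous and bounded away from zero. Each such expectation is weakly continuous.
\end{IEEEproof}

\section{Information Dimension Rate of Linear Processes}\label{sec:results}
Throughout, $\{\xi_t\}$ is real and i.i.d.\ with zero mean and finite positive variance, and its information dimension
\[
d=\lim_{k\to\infty}H_k/k,\qquad H_k\triangleq H(\qz{\xi_0}{k})
\]
exists. The process $\{X_t\}$ is given by \eqref{eq:linear} with real coefficients, $\hat a$ is the Fourier transform of $\{a_j\}$, and $A\triangleq\{\theta\colon\hat a(\theta)\neq0\}$. We interpolate $H_t$ linearly between nonnegative integers, put $H_t=H_0+dt$ for $t<0$, and define
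\[
e_K(t)\triangleq\frac{H_{t+K}-H_t}{K}.
\]
This function takes values in $[0,1]$ and is $(1/K)$-Lipschitz. Its average over $[0,S]$ tends to $d$ as $S\to\infty$.

\begin{definition}\label{def:regular}
The law of $\xi_0$ is \emph{scale regular} if
\[
\lim_{K\to\infty}\varlimsup_{S\to\infty}\frac1S\sum_{k=0}^{S-1}|e_K(k)-d|=0.
\]
\end{definition}

This is an averaged form of Hochman's uniform entropy dimension \cite{Hochman}. It holds for the usual examples.

\begin{lem}\label{lem:regular}
The following laws are scale regular: laws of dimension $0$ or $1$, Ahlfors-regular laws, self-similar laws (with or without overlaps), and finite mixtures of scale-regular laws.
\end{lem}
\begin{IEEEproof}
Since $e_K$ has average $d$, a one-sided bound on $e_K-d$ suffices. For $d\in\{0,1\}$, use $0\le e_K\le1$. An Ahlfors-regular law has $H_k=dk+O(1)$. A self-similar law is a mixture of similar copies of itself with ratios comparable to $2^{-k}$. Conditioning on the copy gives $H_{k+K}-H_k\ge H_K-O(1)$, uniformly in $k$ and $K$. Finally, the entropy of a finite mixture differs by $O(1)$ from the average of the entropies.
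\end{IEEEproof}

\begin{thm}\label{thm:main}
We always have
\begin{equation}\label{eq:bounds}
d\,|A|\le\underline d(\{X_t\})\le\overline d(\{X_t\})\le\min\{d,|A|\}.
\end{equation}
Moreover, the information dimension rate exists and equals $\min\{d,|A|\}$ if at least one of the following holds:
\begin{itemize}
\item[(a)] the law of $\xi_0$ is scale regular;
\item[(b)] $A$ is an arc, up to a null set.
\end{itemize}
\end{thm}
\begin{IEEEproof}
See Section~\ref{sec:proof}.
\end{IEEEproof}

The new content is the equality; the bounds \eqref{eq:bounds} are included for comparison. By \cite[Th.~9]{GK}, the same formula gives the rate-distortion dimension. It also settles the case of equality in \eqref{eq:GK}.

\begin{cor}
Under (a) or (b), equality holds in \eqref{eq:GK} if, and only if, $d\ge|A|$.
\end{cor}

\begin{example}
Let $\xi_0$ have the centered middle-thirds Cantor distribution, so $d=1/\log3\approx0.63$. For every filter with $|A|=1/2$ the rate is $1/2$, as for Gaussian innovations. The lower bound in \eqref{eq:bounds} gives only about $0.32$.
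\end{example}

\begin{example}
Let the $k$th binary digit of $\xi_0$ (before centering) be an independent fair bit if $\lfloor\sqrt k\rfloor$ is even, and zero otherwise. This law has $d=1/2$ and is not scale regular. By (b), a lowpass filter still yields the rate $\min\{1/2,|A|\}$.
\end{example}

\begin{example}
The analogous formula fails for filters with several inputs. For two independent Cantor sequences, $\xi_t+\xi_t'$ has, after an affine map, i.i.d.\ ternary digits with probabilities $(\frac14,\frac12,\frac14)$. Its dimension is $1.5/\log3<1=\min\{2d,1\}$.
\end{example}

\section{Magnification Arrays}\label{sec:arrays}
Magnifying the innovations at a random scale produces, in the limit, an object that is stationary in both time and scale. It is an infinite-dimensional version of Furstenberg's CP-processes \cite{Furstenberg}, which were used for projection theorems in \cite{HS}.

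\subsection{Definition and Basic Properties}
Let $\Omega$ be the compact metrizable space of families $\omega=(\rho,w_n,b_{n,k},\nu_{n,k})_{n,k\in\ZZ}$, where $\rho\in[0,1]$, $w_n\in[1,2]$, $b_{n,k}\in\{0,1\}$, and $\nu_{n,k}$ is a probability measure on $\{0,1\}^{\mathbb N}$. The coordinates with index $n$ form the $n$th \emph{column}. Let $T$ shift $n$ and let $Z$ shift $k$. Let $\cG$ be generated by $\rho$, all $w_n$, and all $b_{n,k},\nu_{n,k}$ with $k\le0$.

\begin{definition}
A \emph{magnification array} is a $T$- and $Z$-invariant law on $\Omega$ such that
\begin{itemize}
\item[(M1)] given $\cG$, the sequences $(b_{n,k})_{k\ge1}$, $n\in\ZZ$, are independent with laws $\nu_{n,0}$;
\item[(M2)] $\nu_{n,1}$ is obtained by conditioning $\nu_{n,0}$ on the first digit being $b_{n,1}$ and then deleting that digit.
\end{itemize}
It is \emph{ergodic} if the joint action of $T$ and $Z$ is ergodic, and \emph{exchangeable} if it is invariant under permutations of the columns.
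\end{definition}

We sometimes adjoin independent i.i.d.\ labels to the columns. They are fixed by $Z$ and included in $\cG$, and they change none of the entropies defined without them. Put
\[
x_n\triangleq w_n\sum_{k\ge1}2^{-k}\bigl(b_{n,k}-\E[b_{n,k}|\cG]\bigr).
\]
By (M1), $x_n$ is a continuous function on $\Omega$. Given $\cG$, the $x_n$ are independent, centered, and bounded by $2$. Hence bounded $\cG$-measurable operators on $\ell^2$ can be applied to $x$, with convergence in $L^2$.

For a $\sigma$-field $\cH$ write $\cH_k\triangleq Z^{-k}\cH$. Every $Z$-invariant $f\in L^2$ is $\cG$-measurable, because $\|f-\E[f|\cG_k]\|_2$ is independent of $k$ and tends to zero.

A \emph{field} is a random closed subspace $V$ of $\ell^2$ that is $Z$-invariant and is shifted by $T$. Its dimension is $\dim V\triangleq\E[P_V(0,0)]$, so that $\dim V_B=|B|$. This is a Murray--von Neumann dimension \cite{Lueck}. It satisfies the rank--nullity formula for bounded equivariant maps, and hence $\dim(V+V')+\dim(V\cap V')=\dim V+\dim V'$. Sums of fields are always closed up.

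Let $b\triangleq(b_{n,1})_{n\in\ZZ}$. A \emph{past} is a $T$-invariant $\sigma$-field $\cH\supseteq\cG$ with $\cH_1=\cH\vee\sigma(b)$. By (M2), $\cG$ is a past. Joining a past with a $T$- and $Z$-invariant $\sigma$-field gives a past. Since $x\circ Z^k=2^k(x-\E[x|\cG_k])$, for every field $V$
\begin{equation}\label{eq:zoom}
(P_Vx)\circ Z^k-2^kP_Vx\quad\text{is $\cG_k$-measurable},\qquad k\ge0.
\end{equation}
Therefore $\cH[V]\triangleq\cH\vee\sigma(P_Vx)$ is again a past, and $\cH[V][V']=\cH[V+V']$. We define
\[
h(\cH)\triangleq H'(b|\cH),\qquad\Delta(V|\cH)\triangleq h(\cH)-h(\cH[V]).
\]
The next lemma shows that $\Delta(V|\cH)$ is the conditional information dimension rate of $P_Vx$. This is a form of dimension conservation \cite{Furstenberg}. Let $N=\{N_n\}$ be standard Gaussian white noise, independent of the array. For a finite-valued RV $\varphi$, let $\cF(\varphi)$ be generated by all $\varphi\circ T^nZ^k$.

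\begin{lem}\label{lem:calculus}
Let $\cH$ be a past and $V$ a field, and put $J(\gamma)\triangleq\|\E[N_0|\cH,\gamma P_Vx+N]\|_2^2$.
\begin{itemize}
\item[(i)] $\displaystyle\Delta(V|\cH)=\lim_{K\to\infty}\frac{R_K(P_Vx|\cH)}{K}=1-\lim_{K\to\infty}\frac1K\int_0^KJ(2^s)\,\diff s$.
\item[(ii)] $\Delta(V|\cH)$ does not increase when $\cH$ is enlarged, $\Delta(V|\cH)\le\dim V$, and $h(\cH[\ell^2])=0$.
\item[(iii)] For finite-valued $\varphi$ and $\varphi'$, we have $h(\cH\vee\cF(\varphi'))\le h(\cH\vee\cF(\varphi))+H(\varphi|\varphi')$.
\end{itemize}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:calculus}.
\end{IEEEproof}

\subsection{Filtering a Magnification Array}
\begin{thm}\label{thm:array}
Consider an ergodic magnification array and a symmetric finite union of arcs $B$. If $B$ is an arc, or if the array is exchangeable, then
\[
h(\cG[V_B])\le\bigl(h(\cG)-|B|\bigr)^+.
\]
\end{thm}

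The proof has three steps. Write $p\triangleq h(\cG[V_B])$. The first step shows that a filter output of less than full dimension has a linear part that is determined by a scale-invariant $\sigma$-field. It plays the role of Hochman's inverse theorem \cite{Hochman}, but rests on the equality case of Gebelein's inequality \cite{Gebelein} and is free of constants that depend on the ambient dimension.

\begin{lem}\label{lem:flat}
If $h(\cG)-p<|B|$, then there are a $T$- and $Z$-invariant $\sigma$-field $\cF\subseteq\cG[V_B]$ and a field $D\subseteq V_B$ with $\dim D>0$ and $\Delta(D|\cG\vee\cF)=0$.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:flat}.
\end{IEEEproof}

The second step makes this structure local in time. Mark the integers independently with some probability $\beta>0$. A \emph{block} is an interval that starts at a mark and ends just before the next one. A \emph{block field} is a field $Q=\bigoplus_WQ_W$, where $W$ ranges over the blocks and $Q_W\subseteq\RR^W$ is a fixed Borel function of the tuple of columns in $W$.

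\begin{lem}\label{lem:local}
If $h(\cG)-p<|B|$ and $p>0$, then there is a block field $Q$ with $\dim(V_B\cap Q)>0$ and $\dim(V_{\Bc}\cap Q^\perp)>0$.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:local}.
\end{IEEEproof}

The third step shows that block fields are in general position with respect to $V_B$. It counts zeros of a Casoratian, in analogy with the folded-Wronskian argument of Guruswami and Kopparty \cite{GuK}.

\begin{lem}\label{lem:count}
Under the hypotheses of Theorem~\ref{thm:array}, every block field $Q$ with $\dim(V_B\cap Q)>0$ satisfies $|B|+\dim Q>1$.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:count}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:array}]
If $p>(h(\cG)-|B|)^+$, then Lemma~\ref{lem:local} provides a block field $Q$. Apply Lemma~\ref{lem:count} to $(B,Q)$ and to $(\Bc,Q^\perp)$, noting that the complement of an arc is an arc. Adding the two inequalities gives $2>2$.
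\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\subsection{Reduction to Ideal Filters}
By the chain rule and \eqref{eq:close}, we have $R_K(f+g)\le R_K(f)+R_K(g)+O(1)$, and a filter with bounded frequency response increases $R_K$ by at most $O(1)$. Let $A_c\triangleq\{1/c\le|\hat a|\le c\}$. Then $X$ is a bounded filter applied to $\xi$, plus a process with spectrum in $A\setminus A_c$. For symmetric $B$, the process $P_B\xi$ is a bounded filter applied to $X$, plus a process with spectrum in $B\setminus A_c$. Applying \eqref{eq:GK} to $X$ and to the two remainders, and letting $c\to\infty$, gives the upper bound in \eqref{eq:bounds} and
\begin{equation}\label{eq:ideal}
\underline d(X)\ge\underline d(P_B\xi)-|B\setminus A|.
\end{equation}
To bound the rate of $Y=P_B\xi$ from below, we use
\begin{equation}\label{eq:equiv}
R_S(Y)\ge H_S-H'(\qz\xi S|\qz YS).
\end{equation}
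We must bound the upper limit of the last term divided by $S$, so we may pass to subsequences of $S$ freely.

\subsection{From Innovations to Arrays}
Let $\rho\in[0,1]$ and the \emph{levels} $q_n\ge0$, $n\in\ZZ$, be random and independent of $\xi$. Put $k_n=\lfloor q_n\rfloor$ and $w_n=2^{q_n-k_n}$. Let $b_{n,k}=\lfloor2^{k_n+k}\xi_n\rfloor\bmod2$ be the binary digit of $\xi_n$ in position $k_n+k$, and let $\nu_{n,k}$ be the conditional law of the subsequent digits given $\qz{\xi_n}{k_n+k}$. This defines a law on $\Omega$ that satisfies (M1) and (M2), with
\begin{equation}\label{eq:x}
x_n=2^{q_n}\bigl(\xi_n-\E[\xi_n|k_n,\qz{\xi_n}{k_n}]\bigr).
\end{equation}
Both properties pass to weak limits. Indeed, (M1) can be tested against continuous functions and cylinder sets, and (M2) is a closed condition once denominators are cleared.

\begin{lem}\label{lem:transfer}
Consider such laws, indexed by $S$, that converge weakly to a $T$- and $Z$-invariant law. Let $B$ be either a fixed symmetric finite union of arcs, in which case the limit is assumed exchangeable, or the arc of length $\rho$ with a fixed center $0$ or $1/2$. For each $S$, let $\cK$ be a $\sigma$-field for which $\rho$, all $q_n$, and all $\qz{\xi_n}{k_n}$ are measurable. Suppose that each $(P_Bx)_n$ differs from a $\cK$-measurable RV by $o(1)$ in probability. Then
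\begin{equation}\label{eq:transfer}
\inf_{r\ge1}\varlimsup_{S}\frac1rH(b_{1,1},\dots,b_{r,1}|\cK)\le\varlimsup_{K\to\infty}\sup_n\varlimsup_S\E\bigl(e_K(q_n)-|B|\bigr)^+.
\end{equation}
\end{lem}
\begin{IEEEproof}
Each $(P_Bx)_n$ is an $L^2$-limit of continuous functions on $\Omega$, uniformly over the laws considered. By Lemma~\ref{lem:usc}, the left-hand side is therefore at most $h(\cG[V_B])$, evaluated in the limit array. Invariant events belong to $\cG$, so almost all ergodic components of the limit are magnification arrays. By de Finetti's theorem, they are exchangeable if the limit is. Let $h_\omega$ be the value of $h(\cG)$ on the component of $\omega$. Theorem~\ref{thm:array} gives $h(\cG[V_B])\le\E(h_\omega-|B|)^+$.

Average the entropy of the first digit under $\nu_{n,k}$ over $1\le n\le r$ and $0\le k<K$. This average is continuous on $\Omega$, and in the limit array it tends to $h_\omega$ in $L^1$ as $r,K\to\infty$. For finite $S$, the columns are independent given the levels. Hence the average is within $r^{-1/2}$ in $L^1$ of its conditional mean $\frac1r\sum_{n=1}^re_K(k_n)$. Since $|e_K(k_n)-e_K(q_n)|\le1/K$, the claim follows.
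\end{IEEEproof}

\subsection{Scale-Regular Innovations}
Let $B$ be a symmetric finite union of arcs and $Y=P_B\xi$. Take $\rho=0$ and $q_n=k$ for all $n$, where $k$ is uniform on $\{0,\dots,S-1\}$. Every weak limit is invariant and exchangeable. Let $\cK=\sigma(k,\qz\xi k,\qz YS)$. By \eqref{eq:x}, $\cK$ determines $P_Bx$ up to an error $2^{k-S}$, which tends to zero in probability. By the chain rule over digit positions,
\[
H'(\qz\xi S|\qz YS)\le H_0+\frac SrH(b_{1,1},\dots,b_{r,1}|\cK),\qquad r\ge1.
\]
Under (a), the right-hand side of \eqref{eq:transfer} is $(d-|B|)^+$. In general it is at most $(1-|B|)d$, since $(e-|B|)^+\le(1-|B|)e$ for $0\le e\le1$. By \eqref{eq:equiv}, $\underline d(Y)\ge\min\{d,|B|\}$ under (a), and $\underline d(Y)\ge d|B|$ always. Approximating $A$ in measure by $B$ and using \eqref{eq:ideal} proves \eqref{eq:bounds} and case (a).

\subsection{Arbitrary Innovations and a Single Band}
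Without scale regularity, some scales carry more entropy than the band can convey, while others leave part of it unused. We balance them by revealing the digits along a front that moves through time. The shape of the front changes the local bandwidth, and we choose it so that this bandwidth matches the entropy of the scale being revealed. The idea is related to the decoding waves of spatial coupling \cite{KRU,DJM}, although here the linear map cannot be designed.

By \eqref{eq:bounds} we may assume $0<d<1$. Fix $0<\delta<(1-d)/4$ and put $\delta_0=\delta\min\{d,1-d\}$. Choose periods $L=L(S)$ such that $dL$ is an even integer and $L/S\to C_0$, where $C_0$ is large in terms of $d$ and $\delta$. Let
\[
\Phi_0(y)\triangleq\frac S2\Bigl(1+(1-\delta)\cos\frac{2\pi y}{L}\Bigr).
\]
Norms of periodic functions are taken over one period.

\begin{lem}\label{lem:front}
Every sequence $S\to\infty$ has a subsequence along which there are functions $g\colon\RR\to[0,1]$ with
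\begin{equation}\label{eq:g}
\lim_{K\to\infty}\varlimsup_S\frac1S\int_0^S|e_K-g|\,\diff t=0
\end{equation}
and $L$-periodic functions $\Phi$ and $\varrho$ with the following properties:
\begin{itemize}
\item[(i)] $\varrho$ has mean $d$, takes values in $[\delta_0/2,1]$, and satisfies $g(\Phi)\le\varrho+2\delta$;
\item[(ii)] $\Phi(y)=c_\Phi+\int_0^L\log|2\sin(\pi(y-t)/L)|\,\varrho(t)\,\diff t$ for a constant $c_\Phi$;
\item[(iii)] $\Phi$ is even and nonincreasing on $[0,L/2]$, and $\|\Phi-\Phi_0\|_\infty=o(S)$;
\item[(iv)] $\|\Phi'\|_2=O(\sqrt S)$ and $\|\Phi''\|_2+\|\varrho'\|_2=o(\sqrt S)$.
\end{itemize}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:front}.
\end{IEEEproof}

Let $q$ equal $\Phi$ on $[0,L/2]$, extended by constants on either side, and put $y(t)\triangleq\max\{y\colon q(y)\ge t\}$ for $\Phi(L/2)<t\le\Phi(0)$. Draw $t$ uniformly from $[\delta S,(1-\delta)S]$, and set
\[
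y=y(t),\qquad q_n=q(y+n),\qquad\rho=\varrho(y).
\]
By (iii), $y\in[\vartheta L,(\frac12-\vartheta)L]$ for large $S$, where $\vartheta>0$ depends only on $\delta$. On its range, $y$ has density $|\Phi'|/((1-2\delta)S)$.

We first check that every weak limit of the resulting laws is invariant. By (iv), $\|\Phi'\|_\infty\le\|\Phi''\|_1=o(S)$, so the density of $y$ has total variation $o(1)$. Hence, for fixed $n$, the laws of $y+n$ and $y$ are within $o(1)$ in variation distance, and so are those of $q_n$ and $t$. Also, for fixed $r$,
\begin{equation}\label{eq:osc}
\E\int_{y-r}^{y+r}|\varrho'|\le\frac{2r\|\Phi'\|_2\|\varrho'\|_2}{(1-2\delta)S}\to0.
\end{equation}
This gives $T$-invariance. As functions of $t$, both $q_n-t$ and $\rho$ have total variation $o(S)$, being bounded in variation by $|n|\,\|\Phi''\|_1$ and $\|\varrho'\|_1$. Replacing $t$ by $t+1$ therefore changes $q_n$ by $1+o(1)$ and $\rho$ by $o(1)$, in probability. The fractional part of $q_n$ is asymptotically uniform, so with probability tending to one $k_n$ increases by exactly $1$ and $w_n$ changes by $o(1)$. This gives $Z$-invariance.

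Let $B_0$ and $B$ be the arcs concentric with $A$ of lengths $d+2\delta$ and $\rho$, respectively. Put $Y=P_{B_0}\xi$, and let $\cK$ be generated by $y$, $\qz YS$, and all $\qz{\xi_n}{k_n}$. Note that $B$ may be much wider than $B_0$.

\begin{lem}\label{lem:words}
Each $(P_Bx)_n$ differs from a $\cK$-measurable RV by $o(1)$ in probability.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:words}.
\end{IEEEproof}

Thus Lemma~\ref{lem:transfer} applies. By (i), \eqref{eq:g}, and \eqref{eq:osc}, the right-hand side of \eqref{eq:transfer} is at most $2\delta$.

It remains to relate the left-hand side to \eqref{eq:equiv}. For integers $\Phi(L/2)<k\le\Phi(0)$, denote by $(n,k)$ the $k$th digit of $\xi_n$. Order these digits by increasing $n-y(k)$, breaking ties by $k$. Let $\eta_k$ be the conditional entropy of the digit $(n,k)$ given all earlier digits, $\qz YS$, and $\qz\xi{\lfloor\Phi(L/2)\rfloor}$. It does not depend on $n$. Shifting the $k$th digit sequence by $\lfloor y(k)\rfloor$ does not change the joint entropy rate. By the chain rule, the conditional entropy rate of all these digits is therefore $\sum_k\eta_k$. Each digit carries at most one bit, so
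\[
H'(\qz\xi S|\qz YS)\le2\delta S+\sum_{\delta S\le k\le(1-\delta)S}\eta_k+O(1).
\]
Given $y$, the digits included in the generators of $\cK$ are those with $n-y(k)\le-y$, and these form an initial segment of the order. Expanding in this order gives
\[
H(b_{1,1},\dots,b_{r,1}|\cK)\ge\sum_{n=1}^r\E[\eta_{k_n+1}]\ge\frac rS\sum_{\delta S\le k\le(1-\delta)S}\eta_k-o(1).
\]
Consequently $H'(\qz\xi S|\qz YS)\le(4\delta+o(1))S$. By \eqref{eq:ideal} and \eqref{eq:equiv},
\[
\underline d(X)\ge d-4\delta-(d+2\delta-|A|)^+.
\]
Letting $\delta\to0$ proves case (b).

\section{Conclusions}\label{sec:conclusions}
The Gaussian formula of \cite{GK} for processes with a spectral density is the case $d=1$ of the identity $d(\{X_t\})=\min\{d,|A|\}$. We proved this identity for all innovation laws when $A$ is a single band, and for all filters when the law is scale regular. In these cases the rate depends on the filter only through $|A|$ and on the innovations only through $d$, and singular innovations attain the Gaussian bound as soon as $d\ge|A|$.

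We expect the identity to hold without either hypothesis. Our front is built for one band, so for several bands and a law that is not scale regular the question remains open.

\appendices
\section{Proof of Lemma~\ref{lem:calculus}}\label{app:calculus}
Put $f=P_Vx$, and let $\alpha^K$ be the stationary sequence $(b_{n,1},\dots,b_{n,K})_{n\in\ZZ}$. Since $\cH_k=\cH\vee\sigma(\alpha^k)$, the chain rule gives $H'(\alpha^K|\cH)=Kh(\cH)$.

\emph{Part (i).} By \eqref{eq:close} and \eqref{eq:zoom}, $R_K(f|\cH_K)=O(1)$. Hence
\[
R_K(f|\cH)=Kh(\cH)-\sum_{k=0}^{K-1}H'(b\circ Z^k|\cH_k,\qz fK)+O(1).
\]
Each summand is at least $h(\cH[V])$, because $f$ is $\cH[V]_k$-measurable. By \eqref{eq:zoom}, the conditioning in the $k$th summand determines $f\circ Z^k$ up to $2^{k-K}$. Compose with $Z^{-k}$ and apply Lemma~\ref{lem:usc}, conditioning on this approximation of $f$ and on a real RV that generates $\cH\vee\sigma(b_{n,1}\colon n<0)$. It follows that the summand tends to $h(\cH[V])$ as $K-k\to\infty$. This proves the first equality.

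Next, $I(f_1^n;2^Kf_1^n+N_1^n|\cH)=H(\qz{f_1^n}K|\cH)+O(n)$, uniformly in $K$. Indeed, the quantized input has entropy $O(n)$ given the output, and given the quantized input the output carries information $O(n)$. We use the I-MMSE relation \cite{GSV}: in nats, the derivative of the mutual information with respect to the signal-to-noise ratio is half the minimum mean-square error. In our variables it reads
\[
\frac{\diff}{\diff s}I(f_1^n;2^sf_1^n+N_1^n|\cH)=\sum_{i=1}^n\Bigl(1-\|\E[N_i|\cH,2^sf_1^n+N_1^n]\|_2^2\Bigr).
\]
Integrate over $[0,K]$, divide by $n$, and let $n\to\infty$. Martingale convergence gives $R_K(f|\cH)=\int_0^K(1-J(2^s))\diff s+O(1)$, which is the second equality.

\emph{Part (ii).} Monotonicity follows from (i). Since $P_{V^\perp}N=P_{V^\perp}(\gamma f+N)$ is observed, $J\ge1-\dim V$. Finally, $\cG$ and $\qz xK$ determine $\alpha^K$ up to $O(1)$ bits per symbol, so $\Delta(\ell^2|\cH)=h(\cH)$.

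\emph{Part (iii).} Let $\cH'=\cH\vee\cF(\varphi')$, and let $\varphi[i,j]$ consist of all $\varphi\circ T^nZ^k$ with $i\le k\le j$. By stationarity and the chain rule,
\[
KH'(b|\cH',\varphi[-m,m])\ge H'(\alpha^K|\cH',\varphi[-m,K+m])\ge Kh(\cH')-(K+2m+1)H(\varphi|\varphi').
\]
Divide by $K$, and let first $K$ and then $m$ tend to infinity. This gives $h(\cH')-H(\varphi|\varphi')\le h(\cH'\vee\cF(\varphi))\le h(\cH\vee\cF(\varphi))$.

\section{Proof of Lemma~\ref{lem:flat}}\label{app:flat}
Let
\[
\cF\triangleq\bigcap_{k\ge0}\cG[V_B]_{-k},\qquad\cH\triangleq\cG\vee\cF.
\]
Then $\cF$ is invariant and $\cH[V_B]=\cG[V_B]$, so
\begin{equation}\label{eq:deficit}
\Delta(V_B|\cH)\le h(\cG)-p<|B|.
\end{equation}
Put $f=P_Bx$. For $\gamma>0$ define
\[
\cB_k(\gamma)\triangleq\cH_{-k}\vee\sigma(2^k\gamma f\circ Z^{-k}+N).
\]
By \eqref{eq:zoom}, these $\sigma$-fields decrease in $k$. Let $\cB(\gamma)$ be their intersection. Since $\cB_k(\gamma)\subseteq\cG[V_B]_{-k}\vee\sigma(N)$, and $N$ is independent of the array,
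\[
\cF\subseteq\cB(\gamma)\subseteq\cF\vee\sigma(N).
\]
Thus $\psi_n^\gamma\triangleq\E[N_n|\cB(\gamma)]$ is a function $\psi^\gamma_n(\omega,N)$ that is $\cF$-measurable in $\omega$. Moreover,
\begin{equation}\label{eq:psi}
\E[\psi^\gamma_n|\omega]=\E[N_n|\cF]=0,\qquad\psi^{2\gamma}_n(\omega,N)=\psi^\gamma_n(Z\omega,N)
\end{equation}
where the second identity holds because composition with $Z$ turns $\cB_k(\gamma)$ into $\cB_{k-1}(2\gamma)$. In particular, $\psi_0^\gamma$ and $\psi_0^{2\gamma}$ have the same norm. By reverse martingale convergence, $J(2^k\gamma)\to\|\psi_0^\gamma\|_2^2$, with $J$ defined from $\cH$ and $V_B$. By Lemma~\ref{lem:calculus}(i) and \eqref{eq:deficit}, we can fix $\gamma$ such that
\begin{equation}\label{eq:big}
\|\psi_0^\gamma\|_2^2>1-|B|.
\end{equation}

We claim that $\psi^\gamma$ is linear in the noise. Let $\tilde N$ be an independent copy of $N$, and put $N'=\frac12N+\frac{\sqrt3}2\tilde N$ and $\psi'=\psi_0^\gamma(\omega,N')$. The observation with gain $\gamma$ and noise $N'$ is half the observation with gain $2\gamma$ and noise $N$, plus $\frac{\sqrt3}{2}\tilde N$. Hence $\psi'$ is measurable with respect to $\cB_k(2\gamma)\vee\sigma(\tilde N)$ for every $k$. Using also $\E[N_0|\omega,N']=N_0'/2$, we obtain
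\[
\E[\psi_0^{2\gamma}\psi']=\E[N_0\psi']=\tfrac12\E[N_0'\psi']=\tfrac12\|\psi_0^\gamma\|_2^2.
\]
For fixed $\omega$, expand $\psi_0^{2\gamma}=\sum_ju_j$ and $\psi_0^\gamma=\sum_jv_j$ into Hermite components of degree $j$ in $N$. By \eqref{eq:psi}, $u_0=v_0=0$. Since $N$ and $N'$ have correlation $1/2$, Mehler's formula gives
\[
\tfrac12\|\psi_0^\gamma\|_2^2=\sum_{j\ge1}2^{-j}\E[u_jv_j]\le\sum_{j\ge1}2^{-j}\frac{\|u_j\|_2^2+\|v_j\|_2^2}{2}\le\tfrac12\|\psi_0^\gamma\|_2^2.
\]
Equality forces $u_1=v_1$ and $u_j=v_j=0$ for $j\ge2$. Hence $\psi^\gamma=MN$ for an $\cF$-measurable matrix $M$. By \eqref{eq:psi}, $M$ is $Z$-invariant and $\psi^{2^j\gamma}=MN$ for all $j\in\ZZ$.

Because $\cF\subseteq\cB(\gamma)$,
\[
M(n,m)=\E[\psi_n^\gamma N_m|\cF]=\E[\psi_n^\gamma\psi_m^\gamma|\cF]=\sum_lM(n,l)M(m,l).
\]
So $M$ is symmetric and idempotent. It is bounded, being the conditional covariance of a conditional expectation of $N$. Thus $M$ is an orthogonal projection. Since $P_{\Bc}N$ is $\cB(\gamma)$-measurable, $P_{\Bc}M=P_{\Bc}$. Therefore $M=P_{\Bc}+P_D$ for a field $D\subseteq V_B$, and $\dim D>0$ by \eqref{eq:big}.

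Finally, let $\gamma'=2^{-j}\gamma$. Both $P_DN=MN-P_{\Bc}N$ and $P_D(\gamma'f+N)$ are $\cB_0(\gamma')$-measurable, and so is their difference $\gamma'P_Dx$. By the capacity bound for the Gaussian channel,
\[
h(\cH[D])\ge H'(b|\cH,\gamma'f+N)\ge h(\cH)-\tfrac12\log\bigl(1+\gamma'^2\,\E f_0^2\bigr).
\]
Letting $j\to\infty$ gives $\Delta(D|\cH)=0$.

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}
Take $\cF$ and $D$ from Lemma~\ref{lem:flat}. Put $c=p/2$, and let $\eta>0$ be small.

\subsection{Passing to Independent Blocks}
By continuity along increasing $\sigma$-fields, there is a finite-valued $\cF$-measurable $\varphi$ such that $h(\cH\vee\cF(\varphi))$ is within $\eta$ of $h(\cH\vee\cF)$ for $\cH=\cG,\cG[D],\cG[V_B]$. By ergodicity, $\rho$ is constant, so $\varphi$ can be approximated in probability by a function of the columns $|n|\le r$ with the same alphabet. Adjoin marks. Let $\varphi'$ equal this function if $[-r,r]$ contains no mark, and a fixed symbol otherwise. For a good approximation and small $\beta$, we have $H(\varphi|\varphi')+H(\varphi'|\varphi)\le\eta$. By Lemma~\ref{lem:calculus}(iii), the past $\cH'\triangleq\cG\vee\cF(\varphi')$ satisfies
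\begin{equation}\label{eq:approx}
\Delta(D|\cH')\le4\eta,\qquad h(\cH'[V_B])\ge p-2\eta.
\end{equation}

Given the marks, each $\varphi'\circ T^nZ^k$ depends on the columns of one block only. By (M1) and (M2), the digits $b_{n,k}$, $k\ge1$, of different blocks are therefore independent given $\cH'$. Their conditional law in a block $W$ is a Borel function of the tuple $\omega_W$ of columns in $W$. For a subspace $E\subseteq\RR^W$, let $\chi(E,\omega_W)$ be the entropy, under this law, of $(b_{n,1})_{n\in W}$ given $P_E(x_n)_{n\in W}$. This function is Borel, being a monotone limit of entropies given quantized projections.

Let $\pi_W$ be the limit of the empirical measures of $(Z^k\omega_W)_{k\ge0}$. By the ergodic theorem, it is the conditional law of $\omega_W$ given the $Z$-invariant $\sigma$-field. Put $\chi_W(E)\triangleq\int\chi(E,\cdot)\,\diff\pi_W$. For every field of the form $E=\bigoplus_WE_W$, where $E_W$ may depend on the whole array, conditional independence gives
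\begin{equation}\label{eq:additive}
h(\cH'[E])=\E\bigl[\chi_W(E_W)/\#W\bigr].
\end{equation}
Inside expectations, $W$ denotes the block containing $0$, and $\#W$ is its length.

By the Jankov--von Neumann selection theorem, we can choose $Q_W$ as a measurable function of $\pi_W$ so that it maximizes $\chi_W(E)+c\rk E$ to within $\eta$. Then $Q=\bigoplus_WQ_W$ is a block field, and
\begin{equation}\label{eq:opt}
\chi_W(Q_W)-\chi_W(E)\ge c(\rk E-\rk Q_W)-\eta\qquad\text{for all }E\subseteq\RR^W.
\end{equation}
Taking $E=\{0\}$ gives $\Delta(Q|\cH')\le c+\eta$. The field $V_{\Bc}\cap Q^\perp$ is the orthogonal complement of $V_B+Q$. By Lemma~\ref{lem:calculus}(ii) and \eqref{eq:approx},
\begin{equation}\label{eq:second}
\dim(V_{\Bc}\cap Q^\perp)\ge h(\cH'[V_B][Q])\ge h(\cH'[V_B])-\Delta(Q|\cH')\ge p/2-3\eta.
\end{equation}

\subsection{Most of $D$ Lies in $Q$}
We reveal the blocks in random order, as in the area theorem of coding theory \cite{AKB}. Give the blocks independent uniform labels $\tau_W\in[0,1]$. Let $V=D+Q$, and for $0\le s\le1$ put
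\[
U_s\triangleq\bigoplus_{\tau_W\le s}\RR^W\oplus\bigoplus_{\tau_W>s}Q_W,\qquad V_s\triangleq V\cap U_s.
\]
Then $V_0=Q$ and $V_1=V$. Let $E_W(s)$ be the space of restrictions to $W$ of the elements of $V\cap(U_s+\RR^W)$. It contains $Q_W$, increases with $s$, and does not depend on $\tau_W$. Define the nondecreasing function
\[
m(s)\triangleq\E\bigl[(\rk E_W(s)-\rk Q_W)/\#W\bigr].
\]

Let $s<t$. Projecting onto $U_s^\perp$ maps $V_t$ into $\bigoplus_{s<\tau_W\le t}(E_W(t)\ominus Q_W)$, with kernel $V_s$. Hence
\begin{equation}\label{eq:rankstep}
\dim V_t-\dim V_s\le(t-s)m(t).
\end{equation}
On the other hand, let $s<\tau_W\le t$ and $u\in V\cap(U_s+\RR^W)$. Then $u\in V_t$, and $u$ differs from its restriction to $W$ by an element of $U_s$. So $U_s+V_t$ contains $E_W(s)$ for all such $W$. By Lemma~\ref{lem:calculus}(ii), \eqref{eq:additive}, and \eqref{eq:opt},
\begin{equation}\label{eq:entstep}
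h(\cH'[V_s])-h(\cH'[V_t])=\Delta(V_t|\cH'[V_s])\ge\Delta(V_t|\cH'[U_s])\ge(t-s)(c\,m(s)-\eta).
\end{equation}
Summing \eqref{eq:rankstep} and \eqref{eq:entstep} over ever finer partitions of $[0,1]$ gives
\[
c(\dim V-\dim Q)-\eta\le c\int_0^1m(s)\,\diff s-\eta\le\Delta(D|\cH'[Q])\le4\eta.
\]
Thus $\dim(V_B\cap Q)\ge\dim(D\cap Q)\ge\dim D-5\eta/c$. For small $\eta$, this bound and \eqref{eq:second} are both positive.

\section{Proof of Lemma~\ref{lem:count}}\label{app:count}
We complexify all spaces, so that symmetry of $B$ plays no role. Shortening an arc of $B$ slightly keeps $\dim(V_B\cap Q)$ positive. It therefore suffices to prove $|B|+\dim Q\ge1$.

The conditional expectation of a $Z$-invariant RV given the $T$-invariant $\sigma$-field is invariant under both maps, hence constant. So we may pass to a $T$-ergodic component without changing the dimensions of $Q$ and $V_B\cap Q$. In the exchangeable case, the columns are then i.i.d.

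Write $B$ as a disjoint union of arcs $I_i$, regarded as real intervals. For $u\in V_B$ define the entire functions $u_i(z)=\int_{I_i}\hat u(\theta)e^{2\pi\imath\theta z}\diff\theta$, so that $u(n)=\sum_iu_i(n)$. Fix $r\ge1$, and let
\[
\Gamma_zu\triangleq\bigl(u_i(z+j)\bigr)_{i,\,0\le j<r}.
\]
Call a subspace of $V_B$ \emph{nondegenerate} if there is a nonempty set $\mathcal I$ of indices such that its elements have $u_i=0$ for $i\notin\mathcal I$, and some $\Gamma_z$ maps it onto $\CC^{\mathcal I\times r}$.

\subsection{Counting Zeros}
Let $c_r(n)$ be the sum of $\#W-\rk Q_W$ over the blocks $W\subseteq[n,n+r)$. We show that, if $V_B\cap Q$ is almost surely nondegenerate, then
\begin{equation}\label{eq:jensen}
\E\,c_r(0)\le r|B|.
\end{equation}
Since $\E\,c_r(0)/r\to1-\dim Q$, the lemma follows once \eqref{eq:jensen} is known for every $r$.

Choose $r\cdot\#\mathcal I$ elements $u^l\in V_B\cap Q$ such that $F(z)=\det[\Gamma_zu^l]_l$, formed from the rows in $\mathcal I$, is not identically zero. Multiply each row by $e^{-2\pi\imath\theta_iz}$, where $\theta_i$ is the midpoint of $I_i$. Then $|F(z)|\le Ce^{\pi r|B||\operatorname{Im}z|}$. At an integer $n$, the columns of the matrix satisfy $c_r(n)$ independent linear relations, because the $u^l$ lie in $Q$. Hence $F$ vanishes at $n$ to order at least $c_r(n)$. By the ergodic theorem, the number $\mathsf n(t)$ of zeros of $F$ in $|z|\le t$ is at least $(2\E\,c_r(0)-o(1))t$. By Jensen's formula, $\int_1^R\mathsf n(t)\,\diff t/t\le2r|B|R+O(1)$. This proves \eqref{eq:jensen}.

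\subsection{A Single Arc}
The space $V_B\cap Q$ is almost surely infinite dimensional, since the diagonal of its projection has positive mean. Suppose that no $\Gamma_z$ maps it onto $\CC^r$. Cramer's rule, applied to a largest minor that is not identically zero, gives entire functions $p_j$, not all zero, with $\sum_{j<r}p_j(z)u(z+j)=0$ for all $u\in V_B\cap Q$. Choose a real $z_0$ such that the first and last nonzero $p_j$ have no zeros on $z_0+\ZZ$. The restrictions of the $u$ to $z_0+\ZZ$ then solve a recurrence with a finite-dimensional solution space. But this restriction is an isometry on $V_B$, a contradiction.

\subsection{Several Arcs and I.I.D.\ Columns}
Give the integers independent uniform labels. Let $\zeta_n^s$ be the symbol $*$ if the label of $n$ is at most $s$, and the $n$th column together with its mark indicator otherwise. Define $Q^s$ from $\zeta^s$ as follows. Form blocks from the surviving marks. Assign the full space to each block containing a $*$. Every other block $W$ is an original block and keeps $Q_W$. Then $Q^s$ increases with $s$, and $Q^0=Q$.

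The integer $\max_z\rk\Gamma_z(V_B\cap Q^s)$ is almost surely constant by ergodicity. It is bounded and nondecreasing in $s$, hence constant for $s$ in some interval $(0,s_0)$. Fix $0<s<t<s_0$. For each realization, the maximum is attained at all but countably many $z$. By Fubini's theorem, there is thus a deterministic real $z$ such that
\[
\Gamma_z(V_B\cap Q^s)=\Gamma_z(V_B\cap Q^t)\quad\text{almost surely.}
\]
The sequence $\zeta^t$ arises from $\zeta^s$ by writing $*$ on an independent Bernoulli set, which contains any given finite set with positive probability. So the left-hand side is almost surely a function of the $\zeta_n^s$ outside that finite set. By Kolmogorov's zero--one law, it equals a deterministic space $E$.

Let $\overline V$ be the orthogonal complement of the set of deterministic vectors that are almost surely orthogonal to $V_B\cap Q^s$. It contains $V_B\cap Q^s$ almost surely, and $\Gamma_z\overline V=E$. It is a nonzero shift-invariant subspace of $V_B$, so $\overline V=V_{B'}$ for some $B'\subseteq B$ of positive measure. Let $\mathcal I=\{i\colon|B'\cap I_i|>0\}$. A nonzero trigonometric polynomial cannot vanish on a set of positive measure, so $E=\CC^{\mathcal I\times r}$. Thus $V_B\cap Q^s$ is nondegenerate, and the proof of \eqref{eq:jensen} applies to $Q^s$. Letting $s\to0$ with $r$ fixed gives \eqref{eq:jensen} for $Q$.

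\section{Proof of Lemma~\ref{lem:front}}\label{app:front}
Shift the sequence $(H_{k+1}-H_k)_k$ by an index drawn uniformly from $\{0,\dots,S-1\}$. Along a subsequence, it converges in law to a stationary sequence. By the mean ergodic theorem, $\varlimsup_S\frac1S\int_0^S|e_K-e_{K'}|$ tends to zero as $K,K'\to\infty$. Hence $g=e_{K_S}$ satisfies \eqref{eq:g} if $K_S\to\infty$ slowly enough, and we may assume $K_S=o(S)$. Put
\[
\Psi(t)\triangleq(1-\delta)\int_0^t(g(s)-d)\,\diff s.
\]
Then $|\Psi'|\le1$, $|\Psi''|\le1/K_S$, and $d+\Psi'\in[\delta_0,1-\delta_0]$. Since $\int_0^tg=H_t+O(K_S)$ and $H_t=dt+o(|t|)$,
\begin{equation}\label{eq:Psi}
\sup_t\frac{|\Psi(t)|}{S+|t|}\to0.
\end{equation}

Let $\Lambda$ multiply the $j$th Fourier coefficient of an $L$-periodic function by $2|j|\ln2/L$. Over periodic functions $\Phi=\Phi_0+U$ in the Sobolev space of order $1/2$, minimize
\[
\mathcal E\triangleq\int_0^L\Bigl(\frac12U\Lambda U+\Psi(\Phi)+\frac{U^2}{2S}\Bigr)\diff y.
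\]
A minimizer exists by coercivity and compact embedding into $L^2$. Up to a constant,
\[
\mathcal E=\frac12\int\Phi\Lambda\Phi+\int\Bigl(\Psi(\Phi)+\frac{\Phi^2}{2S}\Bigr)-\int\Phi\Bigl(\Lambda\Phi_0+\frac{\Phi_0}S\Bigr).
\]
The first term is a positive multiple of $\iint(\Phi(y)-\Phi(y'))^2/\sin^2(\pi(y-y')/L)$. Symmetric decreasing rearrangement on the circle does not increase such an integral, since its kernel decreases with distance \cite{BT}. Rearrangement preserves the second term. It does not decrease the last integral, because $\Lambda\Phi_0+\Phi_0/S$ is symmetric decreasing. So we may take the minimizer even and nonincreasing on $[0,L/2]$. It satisfies
\begin{equation}\label{eq:EL}
\Lambda U+\Psi'(\Phi)+U/S=0.
\end{equation}

Comparing with $U=0$ and using \eqref{eq:Psi} gives $\|U\|_2=o(S^{3/2})$. The norms $\|f'\|_2$ and $\|\Lambda f\|_2$ differ by an absolute constant factor, so \eqref{eq:EL} gives $\|U'\|_2=O(\sqrt S)$. Hence $\|\Phi'\|_2=O(\sqrt S)$ and
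\[
\|U\|_\infty^2\le\|U\|_2^2/L+2\|U\|_2\|U'\|_2=o(S^2).
\]
This proves (iii). Define
\[
\varrho\triangleq d-\Lambda\Phi=d+\Psi'(\Phi)+U/S-\Lambda\Phi_0.
\]
Then $\varrho$ has mean $d$, and (ii) follows from $\ln|2\sin(\pi y/L)|=-\sum_{j\ge1}j^{-1}\cos(2\pi jy/L)$. For large $C_0$ and $S$ we have $\|U/S-\Lambda\Phi_0\|_\infty\le\delta_0/2$, which gives (i). Finally, $\varrho'=\Psi''(\Phi)\Phi'+U'/S-\Lambda\Phi_0'$ has norm $o(\sqrt S)$, and $\|\Phi''\|_2$ is a constant multiple of $\|\varrho'\|_2$. This proves (iv).

\section{Proof of Lemma~\ref{lem:words}}\label{app:words}
Assume that the arcs are centered at $0$. For center $1/2$, multiply the sequences $u$ below by $(-1)^n$.

We discretize the potential in Lemma~\ref{lem:front}(ii) by centers of mass, following Totik \cite{Totik}. Partition $\RR$ into consecutive intervals $I_j$ with $\int_{I_j}\varrho=1$. Their lengths lie in $[1,2/\delta_0]$, and there are $dL$ of them per period. Let $z_j=\int_{I_j}t\varrho(t)\diff t$ and
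\[
F(z)\triangleq2^{c_\Phi}\prod_{j=1}^{dL}2\sin\frac{\pi(z-z_j)}{L}.
\]
This is a real entire function of exponential type $\pi d$. By the product formula for the sine, for real $z$,
\begin{equation}\label{eq:potential}
\log|F(z)|-\Phi(z)=\sum_{j\in\ZZ}\int_{I_j}\log\frac{|z-z_j|}{|z-t|}\,\varrho(t)\,\diff t.
\end{equation}
Since $z_j$ is the center of mass of $I_j$, the terms far from $z$ are $O(|z-z_j|^{-2})$. The boundedly many others equal $\log|z-z_j|+O(1)$. Thus, uniformly in $S$,
\begin{equation}\label{eq:envelope}
|F(z)|\,2^{-\Phi(z)}\le C\min\Bigl\{1,\min_j|z-z_j|\Bigr\}.
\end{equation}

We now condition on $y$. By \eqref{eq:osc} and compactness, it suffices to treat deterministic sequences $y=y_S$ along which $\varrho(y+\cdot)$ tends locally uniformly to a constant $\rho_*$ and, after renumbering, $z_j-y\to s_j=s_0+j/\rho_*$. Fix $j$, put $\kappa=2/(\vartheta L)$, and define
\[
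u_n\triangleq\frac{F(y+n)}{y+n-z_j}\Bigl(\frac{\sin\kappa n}{\kappa n}\Bigr)^S,\qquad n\in\ZZ.
\]
These are the samples of a square-integrable entire function of type $\pi d+\kappa S$, which is at most $\pi(d+2\delta)$ for large $C_0$. By the Paley--Wiener theorem, $u\in V_{B_0}$, so $\sum_nu_n\xi_n=\sum_nu_nY_n$. By \eqref{eq:envelope}, $\|u\|_1=O(S2^{\Phi(0)})=o(2^S)$. Hence $\qz YS$ determines this sum up to $o(1)$. By \eqref{eq:x}, $\cK$ then determines
\begin{equation}\label{eq:functional}
\sum_n2^{-q_n}u_nx_n
\end{equation}
up to $o(1)$.

For $|n|<\vartheta L$ we have $q_n=\Phi(y+n)$. For $|n|\ge\vartheta L$, the last factor of $u_n$ has modulus at most $2^{-S}$, while $\Phi(y+n)-q_n\le S$. So \eqref{eq:envelope} gives $2^{-q_n}|u_n|\le C_j/(1+|n|)$ for all $n$. For fixed $n$, the last factor tends to $1$. By dominated convergence, the right-hand side of \eqref{eq:potential} at $y+z$ tends to its value for the constant density $\rho_*$, namely $\log|2\sin\pi\rho_*(z-s_0)|$. The same holds with the singular term belonging to $z_j$ removed from both sides. Since $F$ changes sign exactly at its zeros, it follows that, up to an overall sign,
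\[
(2^{-q_n}u_n)_n\to\Bigl(\frac{2\sin\pi\rho_*(n-s_j)}{n-s_j}\Bigr)_n\quad\text{in }\ell^2.
\]
The Fourier transforms of these limits are constant multiples of $e^{-2\pi\imath s_j\theta}$ on $[-\rho_*/2,\rho_*/2]$ and vanish elsewhere. As $j$ ranges over $\ZZ$, the limits therefore form an orthogonal basis of $V_{[-\rho_*/2,\rho_*/2]}$.

Since $\rho\to\rho_*$, each row of $P_B$ can thus be approximated in $\ell^2$, to any prescribed accuracy as $S\to\infty$, by a linear combination of finitely many of the coefficient sequences in \eqref{eq:functional}, with bounded weights. The $x_n$ are independent, centered, and bounded by $2$, so approximation of coefficients in $\ell^2$ implies approximation of the sums in $L^2$. This proves the lemma.

\end{document}
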